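\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{cor}[pro]{Corollary}
\newtheorem{lem}[pro]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[pro]{Definition}
\newtheorem{rems}[pro]{Remarks and examples}
\newtheorem{ste}{Step}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cc}{\mathscr{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\W}{W^{s,p}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[Sobolev mappings into subanalytic sets]{Density of differentiable mappings in Sobolev spaces with subanalytic targets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Sobolev mappings, strong and weak density, subanalytic sets, singularities, Lipschitz geometry, triangulations.}
\subjclass[2020]{46E35, 58D15, 32B20, 32B25, 14P10, 49Q15}

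\begin{document}

\begin{abstract}
Given a closed manifold $M$ and a connected compact subanalytic set $X\subset\R^n$ with arbitrary singularities, we determine when Sobolev mappings from $M$ to $X$ can be approximated by differentiable mappings with values in $X$. For $0<s\le1$, $1\le p<\infty$, and every positive integer $r$, we show that $\cc^r(M,X)$ is dense in $\W(M,X)$ if and only if every continuous mapping from the $\lfloor sp\rfloor$-skeleton of $M$ to $X$ extends to $M$. This carries the theorem of Bethuel and Hang--Lin over to all compact real or complex algebraic varieties embedded in $\R^n$. We also prove that sequential weak density only depends on the homotopy type of $X$. Both facts rest on an approximate lifting theorem for subanalytic Lipschitz homeomorphisms whose inverse is not Lipschitz (Theorem \ref{thm_lift}), which yields in addition Almgren's isomorphism for cycles in subanalytic sets.
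\end{abstract}
\maketitle

\section{Introduction}

J. Eells and L. Lemaire \cite{el} asked whether smooth mappings are dense in the Sobolev space $W^{1,p}(M,N)$ of mappings between two compact manifolds. R. Schoen and K. Uhlenbeck \cite{su} showed that this is true if $p\ge\dim M$ and false in general. F. Bethuel \cite{b91} identified $\pi_{\lfloor p\rfloor}(N)$ as the local obstruction, and the complete answer is due to F. Hang and F. Lin \cite{hl}: density holds if and only if every continuous mapping from the $\lfloor p\rfloor$-skeleton of $M$ to $N$ extends to $M$. Fractional spaces were then treated in \cite{brm,det}. In this theory, one returns to the target after mollifying by means of the retraction of a tubular neighborhood.

No such retraction is available when the target has singularities. J. Heinonen, P. Koskela, N. Shanmugalingam, and J. Tyson \cite{hkst} raised the problem of finding out to which singular spaces Bethuel's results extend. P. Haj\l asz \cite{h07} discovered that the answer is then not topological: Lipschitz mappings may fail to be dense for $p=\dim M$ although the target has only one singular point, and their density is not even a bi-Lipschitz invariant of the target (see also \cite{hs}). Positive results were obtained for Lipschitz neighborhood retracts \cite{h07}, Lipschitz polyhedra \cite{h09}, and Lipschitz connected spaces \cite{hs}. These assumptions fail for very simple algebraic singularities, such as the cusp $y^2=x^3$ or the horn $x^2+y^2=z^4$, $z\ge0$ (see \cite{dh}). Moreover, the approximations provided by these results are only Lipschitz. Differentiable approximations with values in semialgebraic or subanalytic sets were constructed in \cite{fg,paw}, using the differentiable triangulations of \cite{os,paw}. They converge uniformly, with no control on the derivatives.

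In this article, we solve the density problem for all compact subanalytic targets $X$, with approximations of any prescribed finite order of differentiability. We show that the condition of Hang and Lin is necessary and sufficient for the density of $\cc^r(M,X)$ in $\W(M,X)$, $0<s\le1$ (Theorem \ref{thm_density}). Subanalytic singularities thus create no obstruction besides the one coming from the homotopy type. We prove that the same is true of weak approximation (Theorem \ref{thm_invariance}), which transfers to singular targets the known theorems \cite{h94} and counterexamples \cite{b20,dvs} on this problem (Corollary \ref{cor_weak}).

By a theorem of W. Paw\l ucki \cite{paw}, there is a $\cc^r$ homeomorphism $h$ from a polyhedron $K$ onto $X$. The difficulty is that $h^{-1}$ is not Lipschitz, so that $h^{-1}\circ u$ need not be a Sobolev mapping when $u$ is one. We show that one can nevertheless find a Lipschitz mapping $F:X\to K$ for which $h\circ F\circ u$ is arbitrarily close to $u$ in the Sobolev norm (Theorem \ref{thm_lift}). Near a stratum, there are two ways to contract onto it. The first one is Lipschitz for the metric of $X$. It costs little energy but does not lift to $K$ in a Lipschitz way. The second one is Lipschitz for the metric of $K$, and we have no bound on its cost. We compose the two contractions, which gives a square of parameters, and we pass from one to the other near the two sides of this square on which the composite is constant.

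The contractions are built from G. Valette's Lipschitz conic structure \cite{vpd}, applied to the normal slices of a bi-Lipschitz trivial stratification \cite{par,livre}. The use of this combination, together with cut-off functions and a decreasing induction on the strata, is a technique of \cite{vh}, where a density theorem for differential forms is proved for $p$ large.

\subsection{Some notations and conventions}
We fix once and for all a closed connected $\cc^\infty$ Riemannian manifold $M$ of dimension $m$, a smooth triangulation of $M$, real numbers $s\in(0,1]$ and $p\in[1,\infty)$, and an integer $r\ge1$.

$\ell$: the integer $\min(\lfloor sp\rfloor,m)$.

$M^\ell$: $\ell$-skeleton of the triangulation of $M$.

$\cc^r(M,X)$: for $X\subset\R^n$, set of $\cc^r$ mappings $M\to\R^n$ with image in $X$.

$\|u\|$: norm of $u$ in $\W(M,\R^n)$, see section \ref{sect_sobolev}.

$C$: a positive constant, which may change from line to line.

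Subsets of $\R^n$ carry the restriction of the euclidean distance. We will often use that a locally Lipschitz mapping on a compact set is Lipschitz.

\section{Definitions and main results}

\subsection{Subanalytic sets}
A set is {\bf subanalytic} if it is locally the projection of a relatively compact set described by finitely many analytic equations and inequalities. We call {\bf definable} the globally subanalytic sets, as well as the mappings whose graph is such a set. A bounded subset of $\R^n$ is definable if and only if it is subanalytic. Definable sets form an o-minimal structure, so that first order formulas produce definable sets from definable sets. Compact definable sets can be triangulated, and hence are continuous retracts of some neighborhood. These facts can be found in \cite{bm,livre}.

A {\bf Lipschitz homotopy} will always be a \emph{definable} Lipschitz mapping $[0,1]\times Y\to X$.

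\subsection{Sobolev mappings}\label{sect_sobolev}
The norm $\|u\|$ is the sum of $\|u\|_{L^p(M)}$ and of
$$\|Du\|_{L^p(M)}\ \text{ if } s=1,\qquad \Big(\int_M\int_M\frac{|u(x)-u(y)|^p}{\dist(x,y)^{m+sp}}\,dx\,dy\Big)^{1/p}\ \text{ if } s<1.$$
For $X\subset\R^n$ compact, $\W(M,X)$ is the set of $u\in\W(M,\R^n)$ satisfying $u(x)\in X$ almost everywhere, with the induced distance.

We say that $u\in\W(M,X)$ is {\bf strongly approximable} if it lies in the closure of $\cc^r(M,X)$. We say that it is {\bf weakly approximable} if it is the limit in $L^p$ of a sequence of $\cc^r(M,X)$ which is bounded in $\W$. Corollary \ref{cor_smoothing} will show that, for $X$ subanalytic, these notions do not depend on $r$.

\subsection{The main theorems}
The following results are proved in section \ref{sect_proofs}.

\begin{thm}\label{thm_density}(Density of $\cc^r$ mappings)
Let $X\subset\R^n$ be a connected compact subanalytic set. The following are equivalent:
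\begin{enumerate}[(i)]
\item $\cc^r(M,X)$ is dense in $\W(M,X)$.
\item The continuous elements of $\W(M,X)$ are dense in this space.
\item Every continuous mapping $M^\ell\to X$ extends continuously to $M$.
\end{enumerate}
\end{thm}

In particular, density always holds if $sp\ge m$. If $M$ is a sphere and $sp<m$, it holds exactly when $\pi_{\lfloor sp\rfloor}(X)$ is trivial. The next theorem deals with individual mappings, and does not assume (iii).

\begin{thm}\label{thm_invariance}(Homotopy invariance)
Let $f:X\to X'$ be a subanalytic Lipschitz mapping between compact subanalytic sets. Assume that there is a continuous mapping $g_0:X'\to X$ such that $g_0\circ f$ is homotopic to the identity. Then $u\in\W(M,X)$ is strongly (resp. weakly) approximable if and only if so is $f\circ u\in\W(M,X')$.
\end{thm}

Let us say that {\bf weak density} holds for $X$ if all the elements of $\W(M,X)$ are weakly approximable.

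\begin{cor}\label{cor_weak}
Whether weak density holds for a compact subanalytic set $X$ only depends on the homotopy type of $X$. It holds if $s=1$, $p$ is an integer, and $X$ is $(p-1)$-connected.
\end{cor}

For instance, a cuspidal cubic of $\mathbb{CP}^2$ is homeomorphic to $S^2$. For this target, weak density therefore holds in $W^{1,2}$ and, by \cite{b20} (see also \cite{dvs}), fails in $W^{1,3}$ as soon as $m\ge4$.

\section{Some tools from subanalytic geometry}

\subsection{Stratifications, conic structure, and triangulations}

\begin{dfn}\label{dfn_trivial}
Let $Z\subset X$ be definable sets. We say that $X$ is {\bf trivial along $Z$ at} $x_0\in Z$ if there is a definable bi-Lipschitz homeomorphism from an open neighborhood $V$ of $x_0$ in $X$ onto a product $J\times W$ that maps $V\cap Z$ onto $\{0\}\times W$, where $J$ is a definable set containing the origin and $W$ is an open ball of some $\R^k$.
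\end{dfn}

A {\bf stratification} is a finite partition into definable $\cc^\infty$ manifolds. We shall rely on the following three theorems.

\begin{thm}\label{thm_strat}\cite[Corollary 3.2.16]{livre}
Given definable sets $Z\subset X$, there is a stratification of $X$ such that $Z$ is a union of strata and $X$ is trivial along each stratum at each of its points.
\end{thm}

\begin{thm}\label{thm_conic}(\cite{vpd}, \cite[Theorem 3.4.1]{livre})
Let $J$ be a definable set containing the origin. For $\ep>0$ small, there is a definable Lipschitz homeomorphism $H$ from the cone with vertex $0$ over $J\cap\{|z|=\ep\}$ onto $J\cap\{|z|\le\ep\}$, preserving the distance to $0$, such that $c(\sigma,z):=H(\sigma H^{-1}(z))$ is Lipschitz on $[0,1]\times(J\cap\{|z|\le\ep\})$.
\end{thm}

As $H$ is Lipschitz and preserves the distance to the origin, we have
\begin{equation}\label{eq_c}
|c(\sigma,z)|=\sigma|z|\quad\text{and}\quad|c(\sigma,z)-c(\sigma',z)|\le C|\sigma-\sigma'|\,|z|.
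\end{equation}

\begin{thm}\label{thm_paw}\cite{paw}
For every compact definable set $X$, there are a finite polyhedron $K$ and a definable homeomorphism $h:K\to X$ that extends to a $\cc^r$ mapping on a neighborhood of $K$.
\end{thm}

This mapping $h$ is in particular Lipschitz. Composing it with a linear mapping, we can and will assume that $K$ is a union of faces of the standard simplex $\{x\in\R^\nu:x_i\ge0,\ \sum x_i=1\}$. We will denote by $q$ a piecewise linear retraction of a compact polyhedral neighborhood of $K$ onto $K$.

\subsection{Composition with Lipschitz mappings}
Composition with a Lipschitz mapping is not always continuous on $W^{1,p}$ \cite{h07}. It is so in the definable case, for the same reason that definable Lipschitz mappings are horizontally $\cc^1$ \cite[Proposition 2.6.12]{livre}.

\begin{lem}\label{lem_comp}
If $Y$ is a compact definable set and $G:Y\to\R^l$ is definable and Lipschitz, then $u\mapsto G\circ u$ is continuous from $\W(M,Y)$ to $\W(M,\R^l)$.
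\end{lem}
\begin{proof}
Let $u_j\to u$. It suffices to prove convergence along a subsequence. We may thus assume that $u_j\to u$ almost everywhere, and that the quotients $(u_j(x)-u_j(y))/\dist(x,y)^{s+m/p}$ (if $s<1$) or the derivatives $Du_j$ (if $s=1$) converge almost everywhere and are dominated by an $L^p$ function. For $s<1$, the result follows by dominated convergence.

Let $s=1$. Take a stratification of the graph of $G$ satisfying Whitney's condition (a), and set $U_j:=(u_j,G\circ u_j)$, $U:=(u,G\circ u)$. The derivative of a Sobolev function vanishes almost everywhere on its zero set. Applying this to local equations of the strata, we see that for almost every $x$ the images of $DU(x)$ and of all the $DU_j(x)$ are tangent to the strata containing $U(x)$ and $U_j(x)$ respectively. Note also that every vector $(\xi,\zeta)$ tangent to a stratum satisfies $|\zeta|\le\Lambda|\xi|$, where $\Lambda$ is the Lipschitz constant of $G$.

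Fix such a point $x$ at which $u_j$ and $Du_j$ converge, as well as $v\in T_xM$. Write $DU_j(x)v=(\xi_j,\zeta_j)$ and $DU(x)v=(\xi,\zeta)$, and let $\zeta'$ be a cluster value of the bounded sequence $\zeta_j$. Along a subsequence for which $\zeta_j\to\zeta'$, the points $U_j(x)$ lie in a single stratum and the tangent spaces to this stratum at these points have a limit $\mathcal T$. This space contains $(\xi,\zeta')$ and, by condition (a), it contains $(\xi,\zeta)$. Its vectors still satisfy the above inequality, whence $\zeta'=\zeta$. Therefore $D(G\circ u_j)\to D(G\circ u)$ almost everywhere. As $|D(G\circ u_j)|\le\Lambda|Du_j|$, dominated convergence applies again.
\end{proof}

By the chain rule, the lemma also holds if $G$, instead of being definable, is $\cc^1$ on a neighborhood of $Y$.

\begin{lem}\label{lem_stationary}
Let $G$ and $G_j$, $j\in\mathbb N$, be mappings from a compact set $Y$ to $\R^l$ having a common Lipschitz constant. Assume that for each $y\in Y$ we have $G_j(y)=G(y)$ for all $j$ large enough. Then $G_j\to G$ uniformly, and $\|G_j\circ u-G\circ u\|\to0$ for every $u\in\W(M,Y)$.
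\end{lem}
\begin{proof}
The first assertion follows from equicontinuity, and the second one from dominated convergence. For $s=1$, we use that $D(G_j\circ u-G\circ u)$ is bounded by $C|Du|$ and vanishes almost everywhere on $\{G_j\circ u=G\circ u\}$.
\end{proof}

\section{Contractions along the strata}

The next proposition contracts the points near a stratum to a prescribed nearby point of this stratum, in such a way that a point lying off the stratum only reaches it at the end.

\begin{pro}\label{pro_contraction}
Let $T\subset Z\subset X$ be compact definable sets such that $X$ is trivial along $Z$ at every point of $T$. There are $\eta>0$ and a definable Lipschitz mapping
$$R:[0,1]\times\{(x,a)\in X\times T:|x-a|\le\eta\}\to X$$
such that:
\begin{enumerate}[(a)]
\item $R(1,x,a)=x$ and $R(0,x,a)=R(\sigma,a,a)=a$.
\item If $\sigma>0$ and $x\notin Z$, then $R(\sigma,x,a)\notin Z$.
\item $|R(\sigma,x,a)-R(\sigma',x,a)|\le C|\sigma-\sigma'|\,|x-a|$.
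\end{enumerate}
\end{pro}
\begin{proof}
Identify a neighborhood $V$ of a point of $T$ with $J\times W$, as in Definition \ref{dfn_trivial}. Replacing $J$ with its intersection with a small open ball, we can use the mapping $c$ of Theorem \ref{thm_conic} on $J$. For $x=(z,w)\in V$ and $a=(0,w')\in V\cap Z$, set
$$R_V(\sigma,x,a):=\big(c(\sigma,z),\ \sigma w+(1-\sigma)w'\big).$$
This mapping is definable and Lipschitz, and it satisfies (a), (b), and (c) by (\ref{eq_c}).

Cover $T$ by finitely many such sets $V_1,\dots,V_I$. Take definable Lipschitz functions $\chi_i:T\to[0,1]$ with $\supp\chi_i\subset V_i$ and $\max_i\chi_i\equiv1$, and put
$$R_i(\sigma,x,a):=R_{V_i}\big(1-(1-\sigma)\chi_i(a),\,x,\,a\big)$$
if $a\in\supp\chi_i$, and $R_i(\sigma,x,a):=x$ otherwise. For $|x-a|$ small, this is well defined and Lipschitz, since the first formula is valid for all $a$ close to $\supp\chi_i$. The mapping $R_i$ satisfies (b) and (c), as well as $R_i(1,x,a)=x$ and $|R_i(\sigma,x,a)-a|\le C|x-a|$.

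For $|x-a|$ small enough, we may therefore define $x_0:=x$, $x_i:=R_i(\sigma,x_{i-1},a)$, and $R(\sigma,x,a):=x_I$. Properties (b) and (c) pass to this composite by induction on $i$. If $\sigma=0$ and $i$ is such that $\chi_i(a)=1$, then $x_i=a$, and hence $x_I=a$. The other two identities of (a) are clear.
\end{proof}

We will apply this proposition simultaneously to two homeomorphic sets.

\begin{lem}\label{lem_filtration}
Let $h:K\to X\subset\R^n$ be a definable homeomorphism between compact definable sets. There are compact definable sets $X=X_n\supset\dots\supset X_0\supset X_{-1}=\emptyset$ such that for every $k$ and every $x\in X_k\setminus X_{k-1}$:
\begin{enumerate}[(i)]
\item Near $x$, the set $X_k$ is a $\cc^\infty$ manifold on which $h^{-1}$ is $\cc^1$.
\item $X$ is trivial along $X_k$ at $x$, and $K$ is trivial along $h^{-1}(X_k)$ at $h^{-1}(x)$.
\end{enumerate}
\end{lem}
\begin{proof}
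Assume that $X_k$ has been constructed, with $\dim X_k\le k$. Apply Theorem \ref{thm_strat} to $X_k\subset X$ and to $h^{-1}(X_k)\subset K$. Off a definable set of dimension less than $k$, the set $X_k$ locally coincides with a stratum of dimension $k$, and the restriction of $h^{-1}$ to $X_k$ is $\cc^1$. Likewise, off a definable set of dimension less than $k$, the set $h^{-1}(X_k)$ locally coincides with a stratum. Let $X_{k-1}$ be the closure of the union of the first exceptional set and of the image under $h$ of the second one. It has dimension less than $k$.
\end{proof}

\section{Approximate lifting through a Lipschitz homeomorphism}

This section is devoted to the following theorem, on which all our results depend.

\begin{thm}\label{thm_lift}
Let $h:K\to X$ be a definable Lipschitz homeomorphism between compact definable sets. Given $u\in\W(M,X)$ and $\gamma>0$, there is a definable Lipschitz mapping $F:X\to K$ such that
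$$\sup_{x\in X}|h(F(x))-x|\le\gamma,\qquad\|h\circ F\circ u-u\|\le\gamma,$$
and such that $h\circ F$ is joined to the identity of $X$ by a Lipschitz homotopy.
\end{thm}

We give two consequences before the proof. In both of them, $X$ is a compact definable set, and $h:K\to X$ is provided by Theorem \ref{thm_paw}.

\begin{cor}\label{cor_smoothing}
Every continuous $u\in\W(M,X)$ is the limit, uniformly and in $\W$, of a sequence of $\cc^r(M,X)$.
\end{cor}
\begin{proof}
By Theorem \ref{thm_lift}, we may assume $u=h\circ v$, with $v\in\W(M,K)$ continuous. By Lemma \ref{lem_comp}, it then suffices to approximate $v$ by elements of $\cc^\infty(M,K)$.

Take a $\cc^\infty$ function $\psi:\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $0<\ep<1/(4\nu)$ and $\dist(x,K)<\ep$, set
$$\Theta_\ep(x):=\frac{\big(x_1\psi(x_1/\ep),\dots,x_\nu\psi(x_\nu/\ep)\big)}{\sum_i x_i\psi(x_i/\ep)}.$$
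The denominator is at least $1/(2\nu)$. If $x'\in K$ and $|x-x'|<\ep$, then $x_i'=0$ forces $\psi(x_i/\ep)=0$. Hence $\Theta_\ep(x)$ lies in the smallest face containing $x'$, and $\Theta_\ep$ is a $\cc^\infty$ mapping with values in $K$. Its Lipschitz constant on $K$ is bounded independently of $\ep$, and it fixes the points of $K$ whose nonzero coordinates are at least $2\ep$.

By Lemma \ref{lem_stationary}, $\Theta_\ep\circ v$ tends to $v$, uniformly and in norm, as $\ep\to0$. Let now $v_j\in\cc^\infty(M,\R^\nu)$ tend to $v$ uniformly and in norm. For $\ep$ fixed and $j$ large, $\Theta_\ep\circ v_j$ belongs to $\cc^\infty(M,K)$, and it tends to $\Theta_\ep\circ v$ in both senses.
\end{proof}

In order to prove strong or weak approximability, it is thus enough to produce Lipschitz approximations.

\begin{cor}\label{cor_homotopy}
Let $Y$ be a compact definable set. Every continuous mapping $Y\to X$ is homotopic to a definable Lipschitz mapping, and any two homotopic definable Lipschitz mappings $Y\to X$ are joined by a Lipschitz homotopy.
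\end{cor}
\begin{proof}
For the target $K$, it suffices to approximate the given mapping or homotopy uniformly by a polynomial mapping, to add straight line homotopies at both ends in the second case, and to compose with $q$.

For $X$, the first assertion follows by composing with $h^{-1}$ and then with $h$. If $\varphi_0,\varphi_1:Y\to X$ are homotopic definable Lipschitz mappings, take $F$ as in Theorem \ref{thm_lift} (with $u$ constant). There are then Lipschitz homotopies joining $\varphi_i$ to $h\circ F\circ\varphi_i$ in $X$, and $F\circ\varphi_0$ to $F\circ\varphi_1$ in $K$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_lift}}
Fix sets $X_k$ as in Lemma \ref{lem_filtration}. Let $Y$ be a compact definable set and $P:Y\to X$ a definable Lipschitz mapping. We denote by $B(P)$ the set of points of $Y$ that have no neighborhood on which $h^{-1}\circ P$ is Lipschitz. This set is compact and definable.

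Given $u\in\W(M,Y)$, an open subset $O$ of $Y$, and $\gamma>0$, we say that $P':Y\to X$ is a {\bf $(\gamma,O)$-deformation} of $P$ if $\|P'\circ u-P\circ u\|\le\gamma$ and if there is a Lipschitz homotopy from $P$ to $P'$ in $X$ that is stationary off $O$ and stays at uniform distance at most $\gamma$ from $P$. We prove the following statement by decreasing induction on $k$.

\medskip
\noindent$(\mathbf H_k)$ \emph{For all such $Y,P,u,O,\gamma$ satisfying $B(P)\subset O$ and $P(B(P))\cap X_k=\emptyset$, there is a $(\gamma,O)$-deformation $P'$ of $P$ with $B(P')=\emptyset$.}
\medskip

The statement $(\mathbf H_n)$ is trivial. The theorem follows from $(\mathbf H_{-1})$, applied to the identity of $Y=O=X$, by setting $F:=h^{-1}\circ P'$.

Assume $(\mathbf H_k)$ for some $k\ge0$, and let $Y,P,u,O,\gamma$ satisfy the assumptions of $(\mathbf H_{k-1})$. It suffices to construct a $(\gamma/2,O)$-deformation $Q$ of $P$, equal to $P$ off a compact subset of $O$, such that
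\begin{equation}\label{eq_goal}
Q(B(Q))\cap X_k=\emptyset.
\end{equation}
Indeed, we then have $B(Q)\subset O$, and $(\mathbf H_k)$ applies to $Q$ and $\gamma/2$. Set
$$Z:=P^{-1}(X_k)\quad\text{and}\quad A:=B(P)\cap Z.$$
We may assume $A\ne\emptyset$, since otherwise we can take $Q=P$. The construction of $Q$ takes five steps, for which we need some preparation.

\medskip
\noindent{\bf The mapping $\Gamma$.} The set $P(A)$ is a compact subset of $X_k\setminus X_{k-1}$. Let $T$ be a compact definable neighborhood of it in $X_k$ that does not meet $X_{k-1}$. By Lemma \ref{lem_filtration} (i), $h^{-1}$ is Lipschitz on $T$. Proposition \ref{pro_contraction} provides a mapping $R$ for $T\subset X_k\subset X$ and a mapping $R'$ for $h^{-1}(T)\subset h^{-1}(X_k)\subset K$. For $\sigma,\tau\in[0,1]$, $a\in T$, and $x\in X$ with $|x-a|\le2\eta$, we put
$$\Gamma(\sigma,\tau,x,a):=R\Big(\sigma,\ h\big(R'(\tau,h^{-1}(x),h^{-1}(a))\big),\ a\Big).$$
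As $h^{-1}$ is uniformly continuous, we can choose $\eta>0$ so small that $\Gamma$ is well defined and satisfies
\begin{equation}\label{eq_small}
|\Gamma(\sigma,\tau,x,a)-a|\le\gamma/4.
\end{equation}
Since $h$ is Lipschitz, Proposition \ref{pro_contraction} gives:
\begin{enumerate}
\item[($\Gamma1$)] $\Gamma(\sigma,1,x,a)=R(\sigma,x,a)$, and $\Gamma(\sigma,\tau,x,a)=a$ whenever $\sigma\tau=0$ or $x=a$.
\item[($\Gamma2$)] If $\sigma\tau>0$ and $x\notin X_k$, then $\Gamma(\sigma,\tau,x,a)\notin X_k$.
\item[($\Gamma3$)] Both $\Gamma(\sigma,\tau,x,a)$ and $h^{-1}(\Gamma(1,\tau,x,a))$ are Lipschitz functions of $(\sigma,\tau,h^{-1}(x),a)$.
\item[($\Gamma4$)] For $x$ and $a$ fixed, $\Gamma$ is Lipschitz in $(\sigma,\tau)$ with constant $C|h^{-1}(x)-h^{-1}(a)|$.
\end{enumerate}

\medskip
\noindent{\bf The cut-off functions.} For $y\in Y$, let $e(y):=\dist(y,A)$ and $d(y):=\dist(y,Z)$. The nearest point retraction $\pi$ onto $X_k$ is definable and smooth in a neighborhood of $P(A)$. We fix $\beta>0$ so small that $\Omega:=\{e\le6\beta\}$ is contained in $O$ and that
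$$a:=\pi\circ P:\Omega\to T$$
is well defined, Lipschitz, and satisfies $|P-a|\le\eta$. Note that $a=P$ on $Z\cap\Omega$.

Since $B(P)\cap Z=A$, there is by compactness a number $\delta_0>0$ such that
$$E:=\{y\in\Omega:e(y)\ge\beta/2,\ d(y)\le\delta_0\}$$
does not meet $B(P)$. In particular, $h^{-1}\circ P$ is Lipschitz on $E$.

Let $0<\delta<\min(\delta_0,\beta)/30$, and set $t(y):=d(y)/\delta$. For $\ep\in[0,1]$, we define four continuous functions on $[0,\infty)$, affine between consecutive integers, by the following table:
$$\begin{array}{c|ccccccccc}
&[0,2]&3&4&5&6&7&8&9&[10,\infty)\\ \hline
\kappa&0&1&1&1&1&1&1&0&0\\
\sigma_\ep&1&1&1&1&\ep&\ep&\ep&\ep&1\\
\tau_\ep&0&0&0&\ep&\ep&1&1&1&1\\
\theta&0&0&0&0&0&0&0&0&1
\end{array}$$
Observe that
\begin{equation}\label{eq_sides}
\sigma_0\tau_0=0\ \text{ on }[0,9],\qquad(\sigma_0,\tau_0)=(\theta,1)\ \text{ on }[9,\infty).
\end{equation}
We finally fix a definable Lipschitz function $\chi:Y\to[0,1]$, independent of $\delta$, which equals $1$ on $\{e\le3\beta\}$ and $0$ on $\{e\ge4\beta\}$.

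\begin{ste}\label{ste_layer}
There is a definable Lipschitz mapping $P_1:Y\to X$, equal to $P$ off $\{e\le\beta,\ 2\le t\le9\}$, such that $|P_1-P|\le\eta$, $P_1^{-1}(X_k)=Z$, and $h^{-1}\circ P_1$ is locally Lipschitz on the open set
$$U_0:=\{e<2\beta,\ 3<t<8\}\cup\{\beta<e<5\beta,\ t<11\}.$$
\end{ste}
\begin{proof}
Let $L:=\{y\in\Omega:1\le t(y)\le10\}$. If $L$ is empty, take $P_1:=P$. Otherwise, $P(L)$ is a compact set disjoint from $X_k$, and $B(P_{|L})\subset L\setminus E\subset\{e<\beta\}$. We apply $(\mathbf H_k)$ to $P_{|L}$, a constant mapping $M\to L$, the open set $L\cap\{e<\beta\}$, and a positive number smaller than both $\eta$ and $\dist(P(L),X_k)$. Let $H:[0,1]\times L\to X$ be the resulting homotopy. It avoids $X_k$, and $h^{-1}\circ H(1,\cdot)$ is Lipschitz.

Set $P_1(y):=H(\kappa(t(y)),y)$ on $L$, and $P_1:=P$ elsewhere. This mapping can only differ from $P$ on $\{e\le\beta,\ 2\le t\le9\}$, which is a compact subset of the interior of $L$ in $Y$. It is thus Lipschitz. On the first set in the definition of $U_0$, it coincides with $H(1,\cdot)$. On the second one, which is contained in $E$, it coincides with $P$.
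\end{proof}

For $\ep\in[0,1]$, we now define two functions on $Y$ by
\begin{equation}\label{eq_st}
\sigma:=1-\chi+\chi\cdot\sigma_\ep(t),\qquad\tau:=1-\chi+\chi\cdot\tau_\ep(t),
\end{equation}
and we set $Q_\ep:=\Gamma(\sigma,\tau,P_1,a)$ on $\Omega$ and $Q_\ep:=P$ off $\Omega$.

\begin{ste}\label{ste_lip}
For $\delta$ fixed, $(\ep,y)\mapsto Q_\ep(y)$ is a Lipschitz homotopy.
\end{ste}
\begin{proof}
This mapping is definable. The set $Y$ is covered by $U_0$ and the open sets
$$U_1:=\{e<2\beta,\ t<4\},\quad U_2:=\{e<2\beta,\ t>7\},\quad U_3:=\{e>4\beta\}\cup\{t>10\}.$$
On $[0,1]\times U_0$, our mapping is locally Lipschitz by ($\Gamma3$) and step \ref{ste_layer}. By ($\Gamma1$), we have $Q_\ep=a$ on $U_1$, $Q_\ep=R(\sigma,P_1,a)$ on $U_2$, and $Q_\ep=P$ on $U_3$.
\end{proof}

\begin{ste}\label{ste_good}
For every $\ep>0$, the mapping $Q_\ep$ satisfies (\ref{eq_goal}).
\end{ste}
\begin{proof}
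Let $y\in Y$ be such that $Q_\ep(y)\in X_k$. We have to check that $y\notin B(Q_\ep)$. If $e(y)>4\beta$, then $Q_\ep=P$ near $y$ and $y\in Z\setminus A$, so that there is nothing more to prove.

Assume $e(y)\le4\beta$. As $\sigma(y)\ge\ep>0$, property ($\Gamma2$) shows that $\tau(y)=0$ or $P_1(y)\in X_k$. In the first case $t(y)\le4$, and in the second one $t(y)=0$. Consequently, $\sigma\equiv1$ near $y$, and $y\in U_0\cup U_1$. If $y\in U_1$, then $h^{-1}\circ Q_\ep=h^{-1}\circ a$ near $y$, which is Lipschitz. If $y\in U_0$, then $h^{-1}\circ Q_\ep=h^{-1}\circ\Gamma(1,\tau,P_1,a)$ near $y$, which is locally Lipschitz by ($\Gamma3$).
\end{proof}

We have no bound on the Lipschitz constant of $P_1$. The point is that this mapping disappears when $\ep=0$. Indeed, by (\ref{eq_sides}), we then have $\sigma\tau=0$ wherever $P_1\ne P$. By ($\Gamma1$), with $\ep=0$ in (\ref{eq_st}), we thus get
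\begin{equation}\label{eq_Q0}
Q_0=\Gamma(\sigma,\tau,P,a)\ \text{ on }\Omega,\qquad Q_0=R(\theta(t),P,a)\ \text{ on }\{e\le3\beta\}.
\end{equation}

\begin{ste}\label{ste_conv}
$\|Q_0\circ u-P\circ u\|$ tends to zero as $\delta\to0$.
\end{ste}
\begin{proof}
We have $Q_0=P$ on $Z$, by ($\Gamma1$), as well as on $\{d\ge10\delta\}$. Every $y\in Y$ therefore satisfies $Q_0(y)=P(y)$ for $\delta$ small. By Lemma \ref{lem_stationary}, it is enough to bound the Lipschitz constant of $Q_0$. In this proof, the constants $C$ do not depend on $\delta$. Set
$$V_1:=\{e\le3\beta,\ t\le11\},\qquad V_2:=\{\beta\le e\le5\beta,\ t\le11\}.$$
Let $y\in V_1\cup V_2$, and let $z$ be a point of $Z$ nearest to $y$. Since $|y-z|\le11\delta<\beta/2$, we have $z\in\Omega$, and hence $P(z)=a(z)$. If $y\in V_2$, then $y$ and $z$ both lie in $E$, on which $h^{-1}\circ P$ and $h^{-1}\circ a$ are Lipschitz. It follows that
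$$|P-a|\le C\delta\ \text{ on }V_1,\qquad|h^{-1}\circ P-h^{-1}\circ a|\le C\delta\ \text{ on }V_2.$$
The functions $\theta(t)$, $\sigma$, and $\tau$ are $C/\delta$-Lipschitz. On $V_1$, we use the second formula of (\ref{eq_Q0}) and Proposition \ref{pro_contraction}. On $V_2$, we use the first formula, ($\Gamma3$), and ($\Gamma4$). We obtain that, on each of these two sets, $Q_0-P$ is $C$-Lipschitz and bounded by $C\delta$.

Moreover, $Q_0-P$ vanishes off the set $V:=\{e\le4\beta,\ t\le10\}$, which is contained in $V_1\cup V_2$. Take now $y$ and $y'$ in $Y$. If $|y-y'|\ge\delta$, the bound $|Q_0-P|\le C\delta$ gives the Lipschitz inequality for $Q_0-P$ at these two points. If $|y-y'|<\delta$, then either both points lie off $V$, or both lie in $V_1$, or both lie in $V_2$, and the inequality holds as well.
\end{proof}

\begin{ste}
We complete the induction.
\end{ste}
\begin{proof}
By step \ref{ste_conv}, we can fix $\delta$ such that $\|Q_0\circ u-P\circ u\|\le\gamma/4$. By step \ref{ste_lip} and Lemma \ref{lem_comp}, applied to the mappings $(\ep,u):M\to[0,1]\times Y$, we can then fix $\ep>0$ such that $\|Q_\ep\circ u-Q_0\circ u\|\le\gamma/4$. Let $Q:=Q_\ep$. This mapping equals $P$ off $\Omega$ and, by step \ref{ste_good}, satisfies (\ref{eq_goal}).

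Step \ref{ste_lip} provides a Lipschitz homotopy from $Q_0$ to $Q$. To join $Q_0$ to $P$, replace $t$ with $t+10\lambda$, $\lambda\in[0,1]$, in (\ref{eq_st}) (with $\ep=0$) and in the first formula of (\ref{eq_Q0}). The resulting homotopy equals $R(\theta(t+10\lambda),P,a)$ on $\{e<2\beta\}$ and $P$ on $U_3$. On $\{\beta<e<5\beta,\ t<11\}\subset E$, it is Lipschitz by ($\Gamma3$). These open sets cover $Y$, so that it is a Lipschitz homotopy.

Both homotopies are stationary off $\Omega\subset O$. On $\Omega$, by (\ref{eq_small}), they remain at distance at most $\gamma/4$ from $a$, as does $P$. Hence $Q$ is a $(\gamma/2,O)$-deformation of $P$. This establishes $(\mathbf H_{k-1})$, and Theorem \ref{thm_lift} follows.
\end{proof}

\section{Polyhedral targets and proof of the main results}\label{sect_proofs}

In this section, $h:K\to X$ is again given by Theorem \ref{thm_paw}.

\subsection{Polyhedral targets}
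We need two results about a closed connected $\cc^\infty$ submanifold $N$ of a euclidean space.

\begin{thm}\label{thm_manifold}
\begin{enumerate}[(1)]
\item If every continuous mapping $M^\ell\to N$ extends continuously to $M$, then $\cc^\infty(M,N)$ is dense in $\W(M,N)$.
\item If $p$ is an integer and $N$ is $(p-1)$-connected, then every element of $W^{1,p}(M,N)$ is the almost everywhere limit of a sequence of $\cc^\infty(M,N)$ which is bounded in $W^{1,p}$.
\end{enumerate}
\end{thm}

For (1), see \cite{su,bn} if $sp\ge m$, \cite{hl} if $s=1$, and \cite{brm} together with \cite[Section 8]{det} if $s<1$. Assertion (2) is proved in \cite{h94}. We pass to polyhedra by the usual device of thickening them into closed manifolds (used for instance in \cite{dvs}).

\begin{lem}\label{lem_poly}
If $K$ is connected, both assertions of Theorem \ref{thm_manifold} hold with $K$ in place of $N$ and Lipschitz mappings in place of $\cc^\infty$ mappings.
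\end{lem}
\begin{proof}
Let $D\subset\R^\nu$ be a smooth regular neighborhood of $K$ \cite{hirsch} contained in the domain of $q$. It is a compact domain with smooth boundary, whose interior $\mathring D$ deformation retracts onto $K$. Write $D=\{\rho\ge0\}$, with $\rho$ a $\cc^\infty$ function of which $0$ is a regular value, and set
$$N:=\{(x,y)\in\R^\nu\times\R^{m+2}:|y|^2=\rho(x)\}.$$
This is a closed connected manifold. Define $i:K\to N$ by $i(x):=(x,\sqrt{\rho(x)},0,\dots,0)$ and $\hat q:N\to K$ by $\hat q(x,y):=q(x)$. These mappings are Lipschitz, and $\hat q\circ i$ is the identity.

The submanifold $\{y=0\}$ of $N$ has codimension $m+2$, and its complement is diffeomorphic to $\mathring D\times S^{m+1}$. By general position, every continuous mapping from a polyhedron of dimension at most $m$ to $N$ is homotopic to a mapping into this complement, and hence to a mapping into $i(K)$. By the homotopy extension property, $N$ thus satisfies the assumption of (1) if $K$ does. The same is true of the assumption of (2) when $p<m$, while for $p\ge m$ assertion (2) follows from (1).

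Given $v\in\W(M,K)$, we can therefore approximate $i\circ v$, strongly or weakly, by mappings $w_j\in\cc^\infty(M,N)$. The mappings $\hat q\circ w_j$ then approximate $v$ in the same sense (in the strong case, apply Lemma \ref{lem_comp} to $q$).
\end{proof}

\subsection{Proof of Theorem \ref{thm_density}}
Assume (iii). By Theorem \ref{thm_lift}, the mappings $h\circ v$, $v\in\W(M,K)$, are dense in $\W(M,X)$. As $K$ is homeomorphic to $X$, Lemma \ref{lem_poly} shows that each such $v$ is a limit of Lipschitz mappings $v_j:M\to K$. By Lemma \ref{lem_comp}, $h\circ v_j$ tends to $h\circ v$, and Corollary \ref{cor_smoothing} gives (i). Clearly, (i) implies (ii).

That (ii) implies (iii) is the argument of restriction to a generic skeleton \cite{white,bn,hl}, which we include in order to cover all $s$. Assume (ii) and $sp<m$, and let $g:M^\ell\to X$ be continuous. Whether $g$ extends only depends on its homotopy class. Replacing $h^{-1}\circ g$ with a simplicial approximation, we may thus assume that $g$ is Lipschitz.

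Let $S$ be the skeleton dual to $M^\ell$, which has codimension $\ell+1$. The join coordinates of the barycentric subdivision give a locally Lipschitz retraction $\varrho:M\setminus S\to M^\ell$ satisfying $|D\varrho|\le C/\dist(\cdot,S)$. Set $u:=g\circ\varrho$. For a mapping $w$, let $\mu_w$ be the measure on $M$ with density
$$|Dw(x)|^p\ \text{ if }s=1,\qquad\int_M\frac{|w(x)-w(y)|^p}{\dist(x,y)^{m+sp}}\,dy\ \text{ if }s<1.$$
The density of $\mu_u$ is at most $C\dist(\cdot,S)^{-sp}$, which is integrable since $sp<\ell+1$. Hence $u\in\W(M,X)$ (for $s=1$, note that $S$ has codimension at least $2$). Let $u_j\to u$ in this space, with $u_j$ continuous.

Choose $\ep>0$ such that the $3\ep$-neighborhood of $X$ retracts continuously onto $X$. Denote by $A_tw(x)$ the mean of $w$ on the ball $\mathbf B(x,t)$ of $M$, and by $\omega_tw(x)$ the mean of $|w-A_tw(x)|$ on this ball. Fix a compact neighborhood $V$ of $M^\ell$ in $M\setminus S$, and a small $t_0\le1$ such that $\omega_tu\le\ep$ and $|A_tu-u|\le\ep$ on $V$ for all $t\le t_0$.

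Poincar\'e's inequality reads $(\omega_tw(x))^p\le Ct^{sp-m}\mu_w(\mathbf B(x,t))$. By Vitali's covering lemma, the set
$$E_j:=\{x\in M:\omega_t(u_j-u)(x)>\ep\text{ for some }t\le t_0\}$$
is therefore covered by balls of radii $5t_i$, $t_i\le t_0$, with
$$\sum_i t_i^{m-\ell}\le\sum_i t_i^{m-sp}\le C\ep^{-p}\|u_j-u\|^p.$$
Embed $M$ in a euclidean space, let $\Pi$ be the nearest point retraction onto it, and set $\Phi_b(x):=\Pi(x+b)$. Here $b$ ranges over a ball centered at $0$, so small that $\Phi_b(M^\ell)\subset V$. The set $M^\ell$ can be covered by $Ct^{-\ell}$ balls of radius $t$, and $b\mapsto\Phi_b(x)$ is a submersion. The set of $b$ for which $\Phi_b(M^\ell)$ meets a given ball of radius $t$ thus has measure at most $Ct^{m-\ell}$. For $j$ large, we can consequently find $b$ such that $\Phi_b(M^\ell)\cap E_j=\emptyset$.

On $\Phi_b(M^\ell)$, we then have $\dist(A_tu_j,X)\le\omega_tu_j\le2\ep$ for all $t\le t_0$, as well as $|A_{t_0}u_j-u|\le2\ep$ if $j$ is large. Following $t\mapsto A_tu_j$, then the segment from $A_{t_0}u_j$ to $u$, and retracting onto $X$, we see that the restrictions of $u_j$ and $u$ to $\Phi_b(M^\ell)$ are homotopic in $X$. As $g=u_{|M^\ell}$ is homotopic to $u\circ\Phi_{b|M^\ell}$, it is homotopic to the restriction of the continuous mapping $u_j\circ\Phi_b:M\to X$. This proves (iii).\qed

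\subsection{Proof of Theorem \ref{thm_invariance} and Corollary \ref{cor_weak}}
The ``only if'' part of the theorem follows from Lemma \ref{lem_comp} and Corollary \ref{cor_smoothing}. For the converse, we introduce the cone
$$\hat X:=\{(\lambda x,\lambda):x\in X,\ \lambda\in[0,1]\},$$
and we construct a definable Lipschitz mapping $\Psi:\hat X\times X'\to X$ such that
\begin{equation}\label{eq_psi}
\Psi\big((x,1),f(x)\big)=x\quad\text{for all }x\in X.
\end{equation}

For $\eta>0$ small, $g_0$ extends continuously to $U:=\{\dist(\cdot,X')\le3\eta\}$. By Corollary \ref{cor_homotopy}, there are a definable Lipschitz mapping $g:U\to X$ and a Lipschitz homotopy $H$ from the identity of $X$ to $g\circ f$. Let $\phi$ be the continuous function that is $0$ on $[0,2]$, affine on $[2,3]$, and $1$ on $[3,\infty)$. With $t:=|x'-f(x)|/\eta+6(1-\lambda)$, set
$$\Psi\big((\lambda x,\lambda),x'\big):=\begin{cases}H(\min(t,1),x)&\text{if }t<2,\\ g\big(f(x)+\phi(t)(x'-f(x))\big)&\text{if }t>1.\end{cases}$$
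The two formulas agree for $1<t<2$. The argument of $g$ lies in $U$, since $|x'-f(x)|<3\eta$ if $t<3$, and since it equals $x'$ if $t\ge3$. For $\lambda<1/2$, the value of $\Psi$ is $g(x')$. For $\lambda>0$, the point $x$ is a locally Lipschitz function of $(\lambda x,\lambda)$. Hence $\Psi$ is well defined and Lipschitz, and it satisfies (\ref{eq_psi}).

As $\hat X$ is contractible, Theorem \ref{thm_density} gives $u_j\in\cc^r(M,\hat X)$ tending to $(u,1)$ in $\W$. Let $v_j\in\cc^r(M,X')$ approximate $f\circ u$, and consider the Lipschitz mappings $w_j:=\Psi(u_j,v_j):M\to X$. If $v_j$ converges strongly, then $w_j\to u$ strongly, by (\ref{eq_psi}) and Lemma \ref{lem_comp}. If $v_j$ is bounded in $\W$ and converges in $L^p$, then $w_j$ is bounded in $\W$ and tends to $u$ in $L^p$. Corollary \ref{cor_smoothing} completes the proof of the theorem.

By Corollary \ref{cor_homotopy}, a homotopy equivalence between compact definable sets is homotopic to a definable Lipschitz mapping. The first assertion of Corollary \ref{cor_weak} follows by applying the theorem in both directions. The second one holds for $K$ by Lemma \ref{lem_poly} and Corollary \ref{cor_smoothing}, and therefore for $X$.\qed

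\section{Further results}

\subsection{Spaces of cycles}
For $X$ compact, let $\mathcal Z_k(X)$ be the group of integral $k$-cycles supported in $X$ \cite{fed}. We endow it with the flat norm $\mathcal F(T):=\inf\{\mathbf M(T-\partial S)+\mathbf M(S)\}$, where $\mathbf M$ is the mass and $S$ ranges over the integral $(k+1)$-currents supported in $X$. F. Almgren \cite{alm} proved the isomorphism below for compact Lipschitz neighborhood retracts. For subanalytic sets, the homology of integral currents was already known to be the singular homology (see \cite{dh}).

\begin{cor}
If $X$ is a compact subanalytic set, then $\pi_j(\mathcal Z_k(X),0)\simeq H_{j+k}(X;\mathbb Z)$ for all $j,k\ge1$.
\end{cor}
\begin{proof}
If $H$ is a Lipschitz homotopy and $T,T'$ are cycles, the homotopy formula for currents gives
$$\mathcal F(H_{t\#}T-H_{t'\#}T')\le C\mathcal F(T-T')+C|t-t'|\,\mathbf M(T').$$
Hence $H$ induces a homotopy on spaces of cycles, which fixes $0$. Take $h:K\to X$ and $F$ as in Theorems \ref{thm_paw} and \ref{thm_lift}. Then $F$ is homotopic to $h^{-1}$, so that, by Corollary \ref{cor_homotopy}, both $h\circ F$ and $F\circ h$ are joined to the identity by Lipschitz homotopies. It follows that $h_\#:\mathcal Z_k(K)\to\mathcal Z_k(X)$ is a homotopy equivalence, and Almgren's theorem applies to the polyhedron $K$.
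\end{proof}

\begin{rems}
We end with some comments on the scope of Theorem \ref{thm_density}.
\begin{enumerate}
\item The theorem does not extend to $s=2$, in contrast with the case of smooth targets \cite{det}. Let $X:=\{(t,|t|^3):|t|\le1\}$, which is contractible, and let $u(x):=(\sin x,|\sin x|^3)$, which is a $\cc^2$ mapping on the circle. If $(v,|v|^3)$ is close to $u$ in $W^{2,p}$, then $v$ is $\cc^1$ close to the sine function and has a simple zero. Near this zero, $v$ and $|v|^3$ cannot both be $\cc^3$. Hence $\cc^3(S^1,X)$ is not dense in $W^{2,p}(S^1,X)$.
\item Analytic mappings need not be dense. If $X$ is the union of two crossing segments, an analytic mapping $S^1\to X$ takes its values in only one of them.
\item The integer $r$ is arbitrary but finite, because Theorem \ref{thm_paw} only provides finite differentiability. We do not claim the result for $r=\infty$.
\end{enumerate}
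\end{rems}

\end{document}
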